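\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ssigma}{{\boldsymbol\sigma}}
\newcommand{\W}{\mathcal W}
\newcommand{\Ws}{\mathcal W_{\ssigma}}
\newcommand{\Wsp}{\mathcal W_{\ssigma'}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\CO}{\mathcal{CO}}

\title{On stop removal for nondegenerate stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sylvan's stop removal theorem, which says that deleting a stop replaces a partially wrapped Fukaya category by a quotient. The proof stretches a neck in front of the stop and passes to an infinite cyclic cover, where the Cardy relation produces a natural transformation separating the sheets. It applies to every stop whose fiber satisfies Abouzaid's generation criterion, with no condition on action and no Weinstein hypothesis.
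\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stops}

A stop in a Liouville domain $M$ is, informally, a Liouville hypersurface $\sigma\subset\partial M$. Sylvan \cite{Syl} attached to it a partially wrapped Fukaya category $\W_\sigma(M)\subset\W(M)$ by discarding the chords which cross $\sigma$, and he proved that the discarded morphisms can be recovered by taking a quotient. The purpose of this paper is to give a simpler proof of that theorem.

Call a Liouville domain $F$ \emph{nondegenerate} if it satisfies Abouzaid's criterion \cite{Abo}, meaning that the open-closed map $\OC\colon HH_*(\W(F))\to SH^*(F)$ hits the unit. For a single stop, our result reads as follows. The precise version, which allows additional stops, is Theorem \ref{thm:main}.

\begin{thm}\label{thm:intro}
Suppose that the stop $\sigma$ is nondegenerate, and let $\B\subset\W_\sigma(M)$ consist of the objects supported near it. Then the induced functor $\W_\sigma(M)/\B\to\W(M)$ is fully faithful.
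\end{thm}

Here is the idea. The number of times a chord crosses $\sigma$ is a winding number around a divisor $D_\sigma$, so it can be recorded by lifting to an infinite cyclic cover of the complement of $D_\sigma$. The theorem then amounts to saying that, modulo $\B$, there are no morphisms from a Lagrangian $K$ on sheet $0$ to a Lagrangian $L$ on any other sheet. To prove this, it suffices to find a natural endomorphism of the quotient functor which is the identity on $K$ and zero on $L$.

The obvious candidate counts disks with an interior point on sheet $0$, or rather on the part of that sheet which lies in front of the stop. It fails to be natural because the point can run into the boundary $Y\cong\hat F\times\R$ of this region, where $F$ is the fiber of the stop. Nondegeneracy and the Cardy relation show that the error is exact modulo $\B$, so it can be corrected. Every curve in the correction passes close to $Y$. If we put a long neck around $Y$, such a curve cannot reach $K$ or $L$ without further inputs, so the correction leaves the values on $K$ and $L$ unchanged.

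\begin{rmk}
In \cite{Syl} the stop is assumed to be \emph{strongly} nondegenerate. This asks in addition that each component of $F$ have nonzero symplectic cohomology and that the preimage of the unit have action zero. Theorem \ref{thm:intro} confirms the expectation in \cite[Remark 1.3]{Syl} that these two conditions are unnecessary.
\end{rmk}

\subsection{Discussion}

\subsubsection{The original proof} The plan of stabilizing a Hochschild cycle of the fiber and feeding it into the Cardy relation is Sylvan's, as are the stabilized Lagrangians and the use of planes with a point on $Y$. The Cardy relation is due to Abouzaid \cite{Abo} and was extended to arbitrarily many outer inputs by Ganatra \cite{Gan}.

The argument becomes shorter in two places. First, \cite[Section 4]{Syl} moves the cycle from $F$ to $M$ by means of an action filtration on Hochschild homology, a degenerating sequence of Floer data, and equivariant transversality. We use an application of Stokes's theorem and an estimate on cylinders instead. The former is modeled on \cite[Lemma 7.2]{AS}. The latter resembles the averaging in \cite[Section 4.7]{Syl}, and deducing locality from energy estimates is a familiar strategy, see for instance \cite{GV}. Second, \cite[Section 5]{Syl} builds a retraction from four homotopies, which hold modulo lower order terms, and then inducts over a lexicographic filtration. Here there is a single Hochschild cocycle and no induction. We also never need the symplectic cohomology of $M$.

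\subsubsection{Other frameworks} Ganatra, Pardon, and Shende \cite{GPS} proved stop removal for mostly Legendrian stops, which include the cores of Weinstein hypersurfaces. They construct an exact triangle for wrapping a Lagrangian through a Legendrian, and then put wrappings in general position with respect to the stop. This is the usual proof today, and it can also remove part of a connected stop. However, it requires the core to be mostly Legendrian, which is not among the hypotheses of \cite{Syl}. The two theorems are accordingly listed as separate criteria in \cite[after Definition 2.16]{Syl2}, and we know of no earlier proof of Sylvan's statement besides his own. Since Weinstein domains are nondegenerate \cite{CDGG}, Theorem \ref{thm:intro} covers Weinstein fibers as well as strongly nondegenerate ones.

\subsection{Outline of the paper}

Sections \ref{sec:setup} and \ref{sec:pwfc} introduce the neck and recall the categories. Section \ref{sec:nondeg} states the theorem and controls holomorphic curves in the neck. Section \ref{sec:removal} constructs the cocycle.

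From \cite{Syl} we use only what goes into the statement of the theorem, namely the construction and invariance of the categories and the definition of the functor. Transversality, Gromov compactness, and gluing in exact Floer theory are used in their standard forms \cite{Sei,AS,Abo}. As in \cite{Syl}, everything is graded and the coefficient field has characteristic $2$.

\section{Geometric setup}\label{sec:setup}

\subsection{Stops}

Let $M$ be a Liouville domain with completion $(\hat M,\lambda)$, and write $\phi^\tau$ for the time $\log\tau$ Liouville flow. A \textbf{stop} with fiber $F$ is a proper codimension zero embedding
\[
 \sigma\colon\hat F\times\{\zeta\in\C\mid\Re\zeta\ge-\rho\}\to\hat M,\qquad\rho>0,
\]
which pulls $\lambda$ back to the sum of $\lambda_F$ and the radial form on $\C$, up to the differential of a compactly supported function. We absorb this last term into $\lambda$. The \textbf{divisor} of $\sigma$ is $D_\sigma=\sigma(\hat F\times\{0\})$, and its \textbf{cut} is $\sigma(\hat F\times\R_{\ge0})$.

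Fix a finite collection $\ssigma$ of disjoint stops and a stop $\sigma\in\ssigma$ with fiber $F$. Put $\ssigma'=\ssigma\setminus\{\sigma\}$. All Lagrangians are exact, properly embedded, conical at infinity, and disjoint from the cuts of the stops in $\ssigma$.

\subsection{Necks}

Let $\C_1$ be a plane with two stops. The \textbf{trivial gluing} of \cite[Section 2.5]{Syl} attaches $F\times\C_1$ to $M$ along $\sigma$. This uses up one stop of $F\times\C_1$, and the other becomes the new $\sigma$. The result is equivalent to $(M,\ssigma)$, and from now on we call it $M$.

Our model for $\C_1$ is $T^*\R$ with the Liouville form $p\,dq-d(g(q)p)$, where $g$ is an odd function with $g'<1$ which vanishes near $[0,2]$ and equals $(q-4)/2$ for $q\ge3$. The Liouville vector field is $g\partial_q+(1-g')p\partial_p$. On the half-planes $\{\pm q\ge3\}$ it is radial about $(\pm4,0)$, and these are the two stops. We glue along the left one. Then $\hat M$ contains the \textbf{neck}
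\[
 N=\hat F\times T^*[-2,2],\qquad\lambda|_N=\lambda_F+p\,dq.
\]
The hypersurface $Y=\{q=0\}$ separates $\hat M$. Let $M_-$ be the closure of the side which does not contain $D_\sigma$. Every Lagrangian is isotopic to one in $M_-\setminus N$. We call $\hat F\times\{(0,0)\}$ the \textbf{central fiber}, and anything contained in it \textbf{central}.

For an integer $R\ge2$, let $\hat M_R$ be obtained by replacing the neck with $\hat F\times T^*[-R,R]$. This changes nothing symplectically. Indeed, take a diffeomorphism $[-2,2]\to[-R,R]$ which is the identity on $[-1,1]$ and a translation near each endpoint. Its cotangent lift identifies $\hat M$ with $\hat M_R$, preserving the Liouville form and the stops. Call data on $\hat M$ \textbf{translation invariant} if they are independent of $q$ on the neck. Such data induce data on every $\hat M_R$ by stretching.

\section{Partially wrapped Fukaya categories}\label{sec:pwfc}

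\subsection{Floer data}

We only need finitely many Lagrangians at a time, so all of our Hamiltonians can agree at infinity. Fix a proper function $H_\infty\ge0$ on $\hat M$ which is smooth where positive and satisfies $H_\infty\circ\phi^\tau=\tau^2H_\infty$. A \textbf{Floer datum} on a punctured Riemann surface $\Sigma$ consists of a $1$-form $\beta$ with $d\beta\le0$ and $\beta|_{\partial\Sigma}=0$, a function $\tau\colon\partial\Sigma\to\R_+$, and $\Sigma$-dependent families of positive Hamiltonians $H$ and compatible almost complex structures $J$, subject to the following conditions.
\begin{enumerate}
\item\label{cd:infinity} Outside a compact set, $H=H_\infty$ and $dH_\infty\circ J=-c\lambda$ for some positive function $c$.
\item The divisors are $J$-holomorphic. The vector field $X_H$, defined by $dH=-\imath_{X_H}d\lambda$, is tangent to the divisors and crosses the cuts only positively.
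\item On each end, $(\beta,H,J)=(\tau\,dt,\tau^{-2}H_t\circ\phi^\tau,(\phi^\tau)^*J_t)$ with $\tau$ constant. Here $(H_t,J_t)$ is fixed in advance for each pair of Lagrangians, and once more for cylindrical ends.
\end{enumerate}
Families of Floer data are chosen consistently with gluing, up to rescaling by $\phi^\tau$. A \textbf{curve} is a solution of
\begin{equation}\label{eq:floer}
 J\circ(du-X_H\otimes\beta)=(du-X_H\otimes\beta)\circ j
\end{equation}
with finite energy and bounded image which sends a boundary arc labeled $L$ to $(\phi^\tau)^*L$. Positive ends are inputs and negative ends are outputs. By a \textbf{compact family} of domains we mean the strip, the cylinder, or a family which is compact once broken domains are added.

We will use three standard facts. First, in a compact family the energy of a curve is bounded in terms of the actions at its ends:
\begin{equation}\label{eq:energy}
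 E(u)\le\sum_{\text{inputs}}A-\sum_{\text{outputs}}A+C.
\end{equation}
Up to bounded terms, $A$ is the integral of $\lambda(X_H)-H$, which equals $H_\infty$ at infinity. Thus actions are bounded below, and a bound on the actions of the inputs bounds both $E(u)$ and the value of $H_\infty$ at every end.

Second, the integrated maximum principle \cite[Lemma 7.2]{AS} says that if all ends of $u$ lie in a large sublevel set of $H_\infty$, then so does $u$. Its proof uses only the sign of the function $c$ in condition \eqref{cd:infinity}.

Third, let $n_\sigma$ be the number of times a chord, or an orbit disjoint from $D_\sigma$, crosses the cut of $\sigma$. By positivity of intersections, a curve with such ends satisfies
\begin{equation}\label{eq:positivity}
 \sum_{\text{inputs}}n_\sigma-\sum_{\text{outputs}}n_\sigma=u\cdot D_\sigma\ge0,
\end{equation}
with equality exactly when $u$ avoids $D_\sigma$. The same holds for the other stops.

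\subsection{$A_\infty$ categories}

Counting disks with one output defines the wrapped Fukaya category. By \eqref{eq:positivity}, the chords which cross none of the cuts of $\ssigma$, respectively $\ssigma'$, span subcategories $\Ws\subset\Wsp$. We give both the same objects. Up to quasi-equivalence, this pair is unchanged by equivalences of $(M,\ssigma)$, isotopies of Lagrangians, and changes of Floer data \cite[Section 3]{Syl}. In \cite{Syl} the almost complex structures are more constrained at infinity. This makes no difference, since the three facts above give the usual continuation functors between any two of our choices with the same $H_\infty$.

For a full subcategory $\B$ of an $A_\infty$ category $\A$, we use the quotient $\A/\B$ of \cite{LO}. Its morphisms from $P$ to $P'$ are spanned by nonempty composable words
\[
 \gamma^m\otimes\dots\otimes\gamma^0\in\hom(B_m,P')\otimes\dots\otimes\hom(P,B_1),\qquad B_i\in\B.
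\]
The operation $\mu^d_{\A/\B}(w_d,\dots,w_1)$ concatenates its arguments and sums over all ways of applying $\mu_\A$ to a subword which meets every $w_i$.

\section{Nondegenerate stops}\label{sec:nondeg}

\subsection{Statement of the theorem}

Let $\B(\sigma)\subset\Ws$ be the full subcategory of objects isomorphic to Lagrangians in $F\times\C_1$ which avoid its two stops. These objects vanish in $\Wsp$, and this is what defines the stop removal functor $\mathcal{SR}$ \cite[Section 4.4]{Syl}.

\begin{thm}\label{thm:main}
If the fiber $F$ of $\sigma$ is nondegenerate, then $\mathcal{SR}\colon\Ws/\B(\sigma)\to\Wsp$ is fully faithful. Equivalently, the inclusion $\Ws/\B(\sigma)\to\Wsp/\B(\sigma)$ is a quasi-isomorphism on all morphism complexes.
\end{thm}

For the rest of the paper, assume that $F$ is nondegenerate and fix two Lagrangians $K,L\subset M_-\setminus N$.

\subsection{Stabilizations}

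Let $r$ be a generic symplectization coordinate on $\hat F$, extended by zero over the core. Choose regular Floer data on $F$ with $H_\infty=r^2$ and $c=2a$, where $a$ depends only on the point of the domain and is constant on cylindrical ends. Let $e\in SC^0(F)$ be the count of planes, which represents the unit. By nondegeneracy, there are a Hochschild cycle $y$ and a cochain $z\in SC^{-1}(F)$ with
\begin{equation}\label{eq:nondeg}
 \OC(y)+\partial z=e.
\end{equation}
Say that a possibly broken curve is \textbf{short} if its inputs are cyclically consecutive letters from one word of $y$, or a single orbit appearing in $z$, or if it has no inputs. By \eqref{eq:energy}, the chords and orbits occurring in short curves in $F$ have action at most some constant $A_0$.

As in \cite[Section 5]{Abo}, the Hamiltonian defining $SC^*(F)$ includes a bounded time-dependent perturbation, which vanishes near a sequence of levels of $r$ tending to infinity. We switch it off beyond one of these levels, so that condition \eqref{cd:infinity} holds. If the level is high enough, then \eqref{eq:energy} and the maximum principle show that the short curves are unaffected. In particular, their orbits are still nondegenerate and \eqref{eq:nondeg} still holds.

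We now move these data into the neck. Let $\Lambda_1,\dots,\Lambda_k$ be the Lagrangians appearing in $y$. After an initial isotopy of their ends, we may assume that $\lambda_F|_{\Lambda_i}=df_i$ with $f_i$ compactly supported. Let $\theta(p)$ be a smoothing of $\max(1,\epsilon|p|)$, and set
\[
 B_i=\left\{\bigl(\phi^{\theta(p)}(x),\,-\theta'(p)f_i(x),\,p\bigr)\;\middle|\;x\in\Lambda_i,\ p\in\R\right\}\subset\hat F\times T^*\R.
\]
This is an exact Lagrangian, with primitive $(\theta-p\theta')f_i$, and it is conical at infinity. For small $\epsilon$ it lies in $\{|q|\le1\}$ and agrees with $\Lambda_i\times\{q=0\}$ where $|p|\le3$. The $B_i$ span a full subcategory $\B_0\subset\B(\sigma)$ which does not depend on $K$, $L$, or $R$.

Next, let $\kappa$ be a cutoff function which is $0$ near $0$ and $1$ on $[\frac14,\infty]$, with $|s\kappa'(s)|\le2$. Let $\chi$ be a compactly supported cutoff function which is $1$ on a long interval around $0$, with $|p\chi'(p)|\le2$. For each of the finitely many Hamiltonians $H_F$ assigned to the ends of curves in $F$, define on the neck
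\[
 H_\infty=p^2+\kappa(r/|p|)\,r^2,\qquad H=\chi(p)(p^2+H_F)+(1-\chi(p))H_\infty.
\]
Then $H$ is smooth and equals $H_\infty$ outside a compact set. We have $p\,\partial_pH_\infty\ge\frac{15}8p^2$ and $|H_F-\kappa r^2|\le C+\frac1{16}p^2$. So if $\chi=1$ on a long enough interval, then
\begin{equation}\label{eq:flow}
 dp(X_H)=0\qquad\text{and}\qquad p\cdot dq(X_H)=p\,\partial_pH\ge p^2.
\end{equation}
A chord from $B_i$ to $B_j$ in the neck therefore has constant $p$ and travels at least $|p|$ in the $q$-direction. This forces $|p|\le2$, hence $q=0$ at both endpoints, and hence $p=0$. Such chords are thus the chords of $F$ placed in the central fiber, and they are nondegenerate.

The \textbf{inner domains} are the $A_\infty$ disks (including strips) and open-closed disks with all labels in $\B_0$, the cylinder, and the plane. On these we choose translation invariant Floer data which are \textbf{split} near $\{p=0\}$. This means that $\beta$ and $\tau$ are those chosen for $F$, and that for small $|p|$
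\[
 H=H_F+p^2,\qquad J=J_F\oplus J_a,\qquad\text{where }dp\circ J_a=-a\,dq.
\]
These conditions are preserved by rescaling. They are compatible with condition \eqref{cd:infinity}, because for large $r$ they give $d(r^2+p^2)\circ J=-2a\lambda$. In the split region, the $T^*\R$-component of \eqref{eq:floer} is the linear equation
\begin{equation}\label{eq:linear}
 dq=2p\,\beta-a^{-1}dp\circ j,
\end{equation}
where we write $q$ and $p$ for $q\circ u$ and $p\circ u$.

On the $A_\infty$ disks with a label $K$ or $L$, take any consistent translation invariant data. Outside the neck make all choices generically, allowing perturbations of $J$ which decay rapidly along the strip-like ends as in \cite{AS}. There are only countably many $R$. We may thus assume that, for each of them, all chords which leave the neck are nondegenerate and all $A_\infty$ disks which leave the neck are regular.

\subsection{Curves in the neck}

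An orbit $x$ of $F$ gives a Morse--Bott family $x\times\{p=0\}$ of orbits in the neck, and we leave it unperturbed. Our convention is that \emph{a cylindrical input is always central, while a cylindrical output is unconstrained}. Planes are required to satisfy $u(0)\in Y$.

\begin{lemma}\label{lem:drift}
Let $u\colon I\times S^1\to\hat F\times T^*\R$ solve Floer's equation, with $H_\infty\circ u\le C_0$. Put
\[
 \bar q(s)=\int_{S^1}q(s,t)\,dt,\qquad\varepsilon(s)=\lVert\partial_su(s,\cdot)\rVert_{L^2}.
\]
Then $\bar q'(s)=0$ whenever the loop $u(s,\cdot)$ lies in the split region. Moreover, $|p(s,t)|\le C\varepsilon(s)$ and $|\bar q'(s)|\le C\varepsilon(s)^2$, with $C$ depending only on $C_0$.
\end{lemma}
\begin{proof}
In the split region, \eqref{eq:linear} gives $\partial_sq=-a^{-1}\partial_tp$, which has integral zero. In general, $\partial_tu-X_H$ has $L^2$ norm $\varepsilon$ on the loop. Since $dp(X_H)=0$, the function $p$ varies by $O(\varepsilon)$ along it. Since the loop closes up, $\int dq(X_H)\,dt=O(\varepsilon)$, so \eqref{eq:flow} gives $\min|p|=O(\varepsilon)$. This proves the bound on $p$. Consequently $\bar q'=0$ when $\varepsilon$ is below a fixed threshold. Above the threshold, the trivial bound $|\bar q'|=O(\varepsilon)$ gives $|\bar q'|=O(\varepsilon^2)$.
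\end{proof}

\begin{lemma}\label{lem:central}
A curve on an inner domain which stays in the neck is central. It is regular in $\hat M_R$ if it is regular in $\hat F$, and the two moduli spaces have the same dimension.
\end{lemma}
\begin{proof}
We have seen that $p\to0$ along strip-like ends, and Lemma \ref{lem:drift} gives the same along cylindrical ends. Thus, for small generic $\epsilon>0$, the set $S=\{p\ge\epsilon\}\subset\Sigma$ is a compact surface with corners. Its boundary consists of $\partial_0S=\{p=\epsilon\}$ and some arcs in $\partial\Sigma$. The form $\beta$ vanishes on these arcs, and $q$ vanishes at their endpoints. Stokes's theorem and \eqref{eq:linear} therefore give
\[
 0=\int_{\partial_0S}dq=2\epsilon\int_Sd\beta-\int_{\partial_0S}a^{-1}dp\circ j.
\]
The first term on the right is nonpositive. The form $dp\circ j$ is strictly positive along $\partial_0S$, since $j$ turns a positive tangent vector inward. So $\partial_0S$ is empty, and hence so is $S$. The same argument applies to $(-q,-p)$, which shows that $p\equiv0$. By \eqref{eq:linear}, $q$ is constant. The constant is zero by the boundary condition, the condition at the input, or the condition $u(0)\in Y$.

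The linearized operator at a central curve is the direct sum of the operator for $F$ and a normal operator, whose kernel consists of solutions of \eqref{eq:linear}. The argument just given shows that the normal operator is injective. With our convention at cylindrical ends, its index is computed by replacing $p^2$ there with the saddle $p^2-\epsilon q^2$. Orbits then have normal degree $1$, while chords have normal degree $0$. The index is $0$ for $A_\infty$ disks, $1-1=0$ for cylinders and open-closed disks, and $1$ for planes before imposing $u(0)\in Y$. So the normal operator is bijective in every case.
\end{proof}

In particular, all $A_\infty$ disks are regular, so for every $R$ our data present $\Ws$ and $\Wsp$ on the objects $K,L,B_1,\dots,B_k$.

\subsection{Stretching the neck}

\begin{lemma}\label{lem:crossing}
Fix a compact family of connected domains, labeled by $K$, $L$, and the $B_i$, with translation invariant Floer data. If $R$ is large, then no curve in this family whose inputs have action at most $A_0$ meets both $\{|q|\le1\}$ and $\{|q|=R\}$.
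\end{lemma}
\begin{proof}
All bounds in this proof are independent of $R$. By translation invariance, \eqref{eq:energy} and the maximum principle bound $E(u)$ and $H_\infty\circ u$. On a sublevel set of $H_\infty$, the geometry of $\hat M_R$, the Floer data, and $\lambda$ are uniformly bounded. It follows that $|du|$ is bounded. Otherwise rescaling would produce a nonconstant holomorphic plane or half-plane of finite area, and exactness rules this out by Stokes's theorem, even if the neck has become infinite.

Extend $q$ continuously to $\hat M_R$ by making it locally constant outside the neck. Each domain is a union of a bounded number of thick pieces, strips, and cylinders. The thick pieces have bounded diameter, so $q\circ u$ has bounded oscillation on them. The same is true on a strip, however long, because each point is within distance $1$ of a fixed edge and $q$ varies by at most $2$ on each of our Lagrangians. Finally, each circle of a cylinder has image of bounded length.

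So if there were curves as in the statement for arbitrarily large $R$, they would contain cylinders mapping into the neck along which $\bar q$ changes by an arbitrarily large amount. By Lemma \ref{lem:drift}, the change is at most $C\int\varepsilon(s)^2ds\le CE(u)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:transfer}
For large $R$, the short curves in $\hat M_R$ whose components have inner domains are exactly the corresponding curves in $\hat F$, placed in the central fiber, and they are regular. In particular, $y$ defines a Hochschild cycle of $\B_0$.
\end{prop}
\begin{proof}
Work through the components starting from the inputs. Inductively, each component has central inputs of action at most $A_0$. It belongs to one of finitely many compact families, and it meets $\{|q|\le1\}$. It stays in the neck by Lemma \ref{lem:crossing}, so Lemma \ref{lem:central} applies.
\end{proof}

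\section{Stop removal}\label{sec:removal}

\subsection{A cover of the quotient category}

Let $\widetilde M\to\hat M_R\setminus D_\sigma$ be the infinite cyclic cover defined by intersection number with the cut of $\sigma$. A set $S$ which avoids the cut has lifts $S^j$ for $j\in\Z$, numbered so that a chord $\gamma$ from $P$ to $P'$ lifts to a chord from $P^j$ to $(P')^{j+n_\sigma(\gamma)}$.

Let $\A$ be the $A_\infty$ category whose objects are the lifts of $K$, $L$, and the $B_i$, whose morphisms are spanned by the lifts of the chords in $\Wsp$, and whose operations count disks in $\widetilde M$. By \eqref{eq:positivity}, every component of a limit of curves avoiding $D_\sigma$ again avoids $D_\sigma$, so compactness holds in $\widetilde M$. As usual, disks with one output and no inputs provide cohomological units. Let $\Q$ be the quotient of $\A$ by all lifts of the $B_i$.

Filter $\hom_{\Wsp/\B_0}(K,L)$ by the sum of $n_\sigma$ over the letters of a word. The filtration is exhaustive, and it starts at level $0$ with $\hom_{\Ws/\B_0}(K,L)$. By \eqref{eq:positivity}, the differential on the associated graded complex counts the disks which avoid $D_\sigma$. Lifting words therefore gives
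\begin{equation}\label{eq:gr}
 \operatorname{gr}_j\hom_{\Wsp/\B_0}(K,L)=\hom_\Q(K^0,L^j).
\end{equation}
We will show that this is acyclic for $j>0$.

A \textbf{Hochschild cochain} $\eta$ of $\A$ with values in $\Q$ assigns a morphism of $\Q$ to each composable sequence $v$ of $d\ge0$ morphisms of $\A$, with the same source and target. For $d=0$ this gives elements $\eta_P\in\hom_\Q(P,P)$. The differential is
\[
 (\delta\eta)(v)=\sum\mu_\Q(v_3,\eta(v_2),v_1)+\sum\eta(v_3,\mu_\A(v_2),v_1),
\]
summed over decompositions $v=(v_3,v_2,v_1)$. Cocycles are the natural endomorphisms of the functor $\A\to\Q$.

\begin{lemma}\label{lem:algebra}
Suppose that $\delta\eta=0$, that $\eta_P$ is a cohomological unit of $P$ in $\A$, and that $\eta_{P'}=0$. Then $\hom_\Q(P,P')$ is acyclic.
\end{lemma}
\begin{proof}
For a word $w\in\hom_\Q(P,P')$, put $T(w)=\sum w_3\otimes\eta(w_2)\otimes w_1$. The sum runs over decompositions $w=w_3\otimes w_2\otimes w_1$, where $w_2$ may be empty only if $w_1$ and $w_3$ are both nonempty. In $\mu^1_\Q T(w)+T\mu^1_\Q(w)$, the terms in which $\mu_\A$ and $\eta$ act on disjoint parts of $w$ cancel in pairs. The other terms would add up to $\sum w_3\otimes(\delta\eta)(w_2)\otimes w_1=0$, except that the insertions of $\eta_P$ and $\eta_{P'}$ at the two ends of $w$ are missing. Hence
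\[
 \mu^1_\Q T(w)+T\mu^1_\Q(w)=\mu^2_\Q(w,\eta_P)+\mu^2_\Q(\eta_{P'},w)=\mu^2_\Q(w,\eta_P).
\]
The null-homotopic map on the right is a quasi-isomorphism, because on the associated graded for word length it multiplies the last letter by a unit.
\end{proof}

\begin{prop}\label{prop:cocycle}
For large $R$, there is a cocycle $\eta$ such that $\eta_{K^0}$ is a cohomological unit in $\A$ and $\eta_{L^j}=0$ for all $j\ne0$.
\end{prop}

The cocycle will be a sum of five cochains, which we now construct.

\subsection{Moduli spaces}\label{sec:moduli}

Each cochain counts rigid curves in $\widetilde M$. The domain has an \textbf{outer boundary}, which carries the $d$ arguments of the cochain. Any other inputs come from short curves in $F$ and are placed in the central fiber on sheet $0$. By \eqref{eq:positivity}, the outputs do not cross the cuts of $\ssigma'$.

Floer data are chosen on $\hat M_R$, consistently with those already fixed, in the following order. Only finitely many of the families below have $d=0$ and outer label $K$ or $L$. On these we take translation invariant data, generic outside the neck. We then fix $R$ so large that Proposition \ref{prop:transfer} holds and, by Lemma \ref{lem:crossing},
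\begin{equation}\label{eq:far}
 \text{no curve with $d=0$ and outer label $K$ or $L$ meets $\{|q|\le1\}$.}
\end{equation}
On all remaining families we take generic data.

Some of the domains contain a long cylinder which separates the outer boundary from an inner domain. We keep the data split on this cylinder and on its inner side. Since the closed orbits of $\hat M_R$ are degenerate, we must check that breaking along the cylinder behaves as usual.

For compactness, take limits starting from the inner side. By Proposition \ref{prop:transfer}, the first component is central, and its output is a nondegenerate orbit $x$ of $F$. The cylinder cannot slide along the family $x\times\{p=0\}$, because $\bar q$ is constant in the split region. So the next component again has a central input. We may repeat the argument until we reach the component containing the outer boundary. Thus the curves which break off are exactly the short curves of $F$.

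For gluing, note that a curve close to a broken one lies in the split region on the cylinder and its inner side. There $\xi=(q,p)$ solves the linear equation \eqref{eq:linear}. Multiply $\xi$ by $\exp(\epsilon s)$ along the cylinder, where $s$ is measured from the outer end, and by the matching constant on the inner side. This shifts the asymptotic operator by $\epsilon$ and makes it nondegenerate. The new $\xi$ is still small, since the normal operator on the inner side is bijective. We are left with an ordinary gluing problem for regular curves at a nondegenerate orbit.

\subsection{Closed-open maps}

Consider the unit disk with an output at $-1$ and $d\ge0$ inputs elsewhere on its boundary. In a one-dimensional moduli space of curves on these domains, an $A_\infty$ disk can break off at the inputs or at the output. These breakings account for the two sums in the Hochschild differential.

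For an orbit $x$ occurring in a short curve of $F$, let $\CO(x)$ count such disks with an additional cylindrical input at the origin, asymptotic to $x$. We align this end with the positive real axis. The only further breaking is that of a Floer cylinder, so
\begin{equation}\label{eq:CO}
 \delta\,\CO(z)=\CO(\partial z).
\end{equation}

Let $U$ count such disks with no interior puncture and with $u(0)\in M_-^0$. The condition has a boundary, which gives $\delta U=U_Y$, where $U_Y$ counts the same disks with $u(0)\in Y^0$.

Finally, let $V$ count disks with $u(0)\in Y^0$ whose Floer datum depends on an extra parameter $\ell\in[0,\infty)$. At $\ell=0$ we use the datum for $U$. For large $\ell$ we glue the data for the plane and for $\CO$ along a cylinder of length $\ell$. The two ends of the parameter interval give $\delta V=U_Y+\CO(e)$, and hence
\begin{equation}\label{eq:UV}
 \delta(U+V)=\CO(e).
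\end{equation}

\subsection{Annuli}

The last two cochains come from the moduli spaces of the Cardy relation \cite[Section 6]{Abo}, with inputs added on the outer boundary as in \cite{Gan,Syl}. Write $b$ for the differential on Hochschild chains, so that $by=0$ by Proposition \ref{prop:transfer}.

A \textbf{coproduct disk} has two outputs $\gamma$ and $\gamma'$, which divide its boundary into two arcs. One is the outer boundary. The other carries a cyclic subword of a word of $y$ which contains the distinguished letter. Let $\Delta_y$ count these disks, each contributing the word $\gamma'\otimes y'\otimes\gamma$ of $\Q$, where $y'$ consists of the unused letters.

The boundary of a one-dimensional space of coproduct disks consists of configurations in which an $A_\infty$ disk has broken off. Those which break off on the outer arc, or at one of the outputs, give the terms of $\delta\Delta_y$ in which $\mu_\A$ acts on the arguments or consumes exactly one of $\gamma$ and $\gamma'$. Those which break off on the other arc give $\Delta_{by}$, apart from the terms in which $\mu_\A$ acts within $y'$, and these terms occur in $\delta\Delta_y$ as well. What remains of $\delta\Delta_y$ is the sum $\Gamma_y$ of the terms in which $\mu_\A$ consumes all of $\gamma'\otimes y'\otimes\gamma$. Since $by=0$, we conclude that $\delta\Delta_y=\Gamma_y$. Geometrically, $\Gamma_y$ counts nodal annuli made of a coproduct disk and an $A_\infty$ disk joined at two nodes.

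Now consider the annuli $\{1\le|\zeta|\le\varrho\}$ for $\varrho\in(1,\infty)$. The outer circle carries an output at $-\varrho$ and $d$ inputs. The inner circle carries a word of $y$, with its distinguished letter at $1$. As $\varrho\to\infty$, the annulus breaks into a closed-open disk and an open-closed disk. As $\varrho\to1$, it breaks into a nodal annulus as above.

A nodal annulus can be glued only if the ratio of the rescaling constants at the two nodes is the same on both of its disks. Following \cite[Section 6]{Abo}, we therefore add a collar to the parameter space at $\varrho=1$. Along the collar the coproduct disk keeps its Floer datum, while that of the other disk is deformed until the ratios agree. The faces of the collar in which a third disk appears between the two occur twice, once from each side, and cancel.

Let $h_y$ count rigid curves over the parameter space with its collar. Breaking along the outer boundary gives $\delta h_y$, and breaking along the inner boundary gives $h_{by}=0$. The free end of the collar gives $\Gamma_y$. By Section \ref{sec:moduli}, the end $\varrho=\infty$ gives $\CO(\OC(y))$, where $\OC$ is the open-closed map \emph{of $F$}. Altogether,
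\begin{equation}\label{eq:cardy}
 \delta(\Delta_y+h_y)=\CO(\OC(y)).
\end{equation}

\subsection{The cocycle}

\begin{proof}[Proof of Proposition \ref{prop:cocycle}]
Set
\[
 \eta=U+V+\CO(z)+\Delta_y+h_y.
\]
Adding \eqref{eq:CO}, \eqref{eq:UV}, and \eqref{eq:cardy} gives $\delta\eta=\CO(\partial z+e+\OC(y))$, which vanishes by \eqref{eq:nondeg}.

Now take $d=0$, with outer boundary on a lift of $K$ or $L$. A curve counted by one of the last four terms would have a point on $Y$, a central input, or boundary on some $B_i$. This is excluded by \eqref{eq:far}, which over the collar we apply to the coproduct disk. So only $U$ contributes.

By \eqref{eq:far} again, a disk with no inputs and with boundary on $K$ or $L$ stays in $M_-$. Its lift with boundary on sheet $j$ thus lies in $M_-^j$. The condition $u(0)\in M_-^0$ is then never satisfied for $j\ne0$, so $\eta_{L^j}=0$. For $j=0$ it is always satisfied, so $\eta_{K^0}$ counts all rigid disks with one output and no inputs. This is a cohomological unit.
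\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:cocycle} and Lemma \ref{lem:algebra}, the complexes \eqref{eq:gr} are acyclic for $j>0$. Hence
\[
 \hom_{\Ws/\B_0}(K,L)\to\hom_{\Wsp/\B_0}(K,L)
\]
is a quasi-isomorphism. This conclusion does not depend on the Floer data, and every pair of objects is isotopic to a pair $K,L\subset M_-\setminus N$. Since $\B_0$ is the same for all pairs, $\Ws/\B_0\to\Wsp/\B_0$ is a quasi-equivalence. It remains one after dividing both sides by the objects of $\B(\sigma)$. By the universal property of quotients \cite{LM}, the resulting functor is $\Ws/\B(\sigma)\to\Wsp/\B(\sigma)$.
\end{proof}

\end{document}
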